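\documentclass{revtex4}
\usepackage{amsmath,amsfonts,amssymb}
\newcommand{\sech}{\operatorname{sech}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title{The sine-Gordon Kink with Gain and Loss:\\ From Spectral to Nonlinear Stability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study static kinks of the sine-Gordon equation with localized gain and loss, including the $\mathcal{PT}$-symmetric case. For gain and loss of any strength, we prove that a kink whose Evans function has only the simple translational zero in the closed right half-plane is asymptotically stable in the energy space. No symmetry or extra decay of the perturbation is needed. A zero in the open right half-plane makes the kink nonlinearly unstable. Since the energy can grow, the proof must show that amplified waves do not return, and we obtain this from the B\"acklund transformation. For weak $\mathcal{PT}$-symmetric gain and loss, stability is decided by the signs of two explicit integrals. The rule that kinks on the lossy side are stable holds far from the interface but fails near it for the standard Gaussian profile, where an unstable pair of eigenvalues leaves the band edge.
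\end{abstract}

\maketitle

\section{Introduction}

The sine-Gordon (sG) equation with localized gain and loss reads
\begin{equation}\label{sg}
u_{tt}-u_{xx}+\gamma(x)u_t+\sin u=0,\qquad x,t,u\in\mathbb R .
\end{equation}
Throughout, $\gamma$ is real and $C^1$, and $\gamma,\gamma'$ decay exponentially. The medium absorbs where $\gamma>0$ and amplifies where $\gamma<0$. For odd $\gamma$ the model is $\mathcal{PT}$-symmetric; it was introduced in~\cite{dfkss}, and its breathers and moving kinks were studied in~\cite{lu,saad}. For every $\gamma$, the kinks $K_y(x)=4\arctan e^{x-y}$ are static solutions. Their perturbations evolve globally in $X=H^1\times L^2$, because the nonlinearity is globally Lipschitz.

The known stability results for these kinks are spectral and assume $\gamma=\epsilon g$ with $g$ odd and $\epsilon$ small. The chapter of Chirilus-Bruckner, Chong, Cuevas-Maraver and Kevrekidis~\cite{chapter} follows the point spectrum to first order in $\epsilon$. It finds stability on the lossy side and instability on the gain side. The rigorous version is due to Demirkaya \emph{et al.}~\cite{dkkss}. Their theorem allows an additional eigenvalue near the band edge, with real part $O(\epsilon^3)$, and does not decide whether it exists or is unstable. Borisov and Dmitriev~\cite{bd} computed third-order terms of this kind for a different threshold problem in two dimensions.

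The nonlinear theory, as far as we know, covers only equations whose energy is conserved or decreasing. For $\gamma=0$, wobbling kinks rule out asymptotic stability in $X$~\cite{amp}, although it holds for weighted perturbations~\cite{ls,ky,cl}. For other conservative models see~\cite{kmm,cly}, and for uniform damping see~\cite{cmy}. In (\ref{sg}), by contrast, $dH/dt=-\int\gamma u_t^2\,dx$ has no sign, so even Lyapunov stability is in question.

Our aim is to settle the nonlinear problem away from marginal spectra. We call $K_y$ \emph{asymptotically stable} if, whenever $\delta=\|(u-K_y,u_t)|_{t=0}\|_X$ is small,
\[
\sup_{t\ge0}\|(u-K_y,u_t)\|_X\le C\delta
\]
and, for some $y_\infty$, $(u-K_{y_\infty},u_t)\to0$ in $H^1\times L^2$ of every bounded interval. We call $K_y$ \emph{unstable} if solutions starting arbitrarily close to $(K_y,0)$ in $X$ reach a fixed positive value of $\|u_t\|_{L^2}$. Such solutions leave a fixed neighborhood of all static kinks.

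Linearization at $K_y$ gives the operator
\[
P(\lambda)=-\partial_x^2+1-2\sech^2(x-y)+\lambda\gamma+\lambda^2 .
\]
On $\Pi=\{\re\lambda\ge0\}$ let $\kappa=\sqrt{1+\lambda^2}$ be the continuous branch with $\re\kappa\ge0$. Let $e_\pm$ solve $P(\lambda)e_\pm=0$ with $e_\pm\sim e^{\mp\kappa(x-y)}$ as $x\to\pm\infty$. The Evans function is $E(\lambda)=e_+e_-'-e_+'e_-$.

\medskip\noindent{\bf Theorem 1.} {\it Let $\gamma$ have any size and any parity.

(a) If $\int\gamma\sech^2(x-y)\,dx\ne0$ and $E$ has no zero in $\Pi\setminus\{0\}$, then $K_y$ is asymptotically stable.

(b) If $E$ has a zero with $\re\lambda>0$, then $K_y$ is unstable.}

\medskip
For weak gain and loss the criterion is explicit. With $\tau(x)=\tanh(x-y)$, put
\begin{align}
a(y)&=\int g(x)\sech^2(x-y)\,dx,\nonumber\\
b(y)&=\iint_{x<s}g(x)g(s)\,\tau(x)\tau(s)\big[(s-x)\tau(x)\tau(s)+\tau(s)-\tau(x)\big]\,dx\,ds .\label{ab}
\end{align}

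\noindent{\bf Theorem 2.} {\it Let $\gamma=\epsilon g$ with $g$ odd and $\epsilon>0$, and fix $y$.

(i) If $a<0$, then $K_y$ is unstable for every $\epsilon$.

(ii) If $a>0$ and $b<0$, then $K_y$ is asymptotically stable for small $\epsilon$.

(iii) If $a>0$ and $b>0$, then $K_y$ is unstable for small $\epsilon$, with eigenvalues}
\begin{equation}\label{edge}
\lambda=\pm i\Big(1+\frac{\epsilon^2a^2}{8}\Big)+\frac{\epsilon^3ab}{4}+O(\epsilon^4).
\end{equation}

\noindent{\bf Corollary.} {\it Suppose also that $g\not\equiv0$ and $g\ge0$ for $x>0$, so that $x>0$ is the lossy side. Then (i) applies to all $y<0$ and (ii) to all large $y$. For $g=xe^{-x^2/2}$, case (iii) applies to all small $y>0$.}

\medskip
Up to reflection, the last profile is the one used in~\cite{dkkss}. Thus the eigenvalue left open there does occur, and the lossy-side rule of~\cite{chapter} is false in general. We do not treat the marginal cases, in which the spectrum has extra zeros on the imaginary axis and none to its right. The $\phi^4$ model and the lattice are also not covered, since we use the integrability of the continuum sG equation far from the kink.

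Section~\ref{spec} treats the spectrum and deduces Theorem~2 and the Corollary from Theorem~1. Sections~\ref{unst} and~\ref{stab} prove parts (b) and (a) of Theorem~1. We borrow the virial functional from Kowalczyk, Martel and Mu\~noz~\cite{kmm,kmm2}; it was combined with resolvent estimates in~\cite{cms}. The B\"acklund conservation laws are classical~\cite{wsk}, and conservation laws with a spectral parameter give local smoothing in the work of Killip and Vi\c san~\cite{kv}. The new step is to extract from them a radiation condition for the nonlinear flow.

\section{The Kink and its Spectral Properties}\label{spec}

\subsection{Gain and loss of arbitrary strength}

After translating $\gamma$ we may take $y=0$ and write $K=K_0$. Fix $c\in(0,1/2]$ such that $\rho=e^{-c|x|}$ satisfies $|\gamma|+|\gamma'|+\sech x\lesssim\rho^2$. We write $\la x\ra=\sqrt{1+|x|^2}$, $\la f,h\ra=\int fh\,dx$ and $q=\lambda\gamma-2\sech^2x$. The function $m=e^{\kappa x}e_+$ satisfies
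\begin{equation}\label{volt}
m(x)=1+\int_x^\infty\frac{1-e^{-2\kappa(s-x)}}{2\kappa}\,qm\,ds,\qquad
m'(x)=-\int_x^\infty e^{-2\kappa(s-x)}qm\,ds .
\end{equation}
The first kernel is bounded by $\min(s-x,1/|\kappa|)$. Its product with $q$ is therefore $O((1+s-x)\rho(s)^2)$ on $\Pi$, and $O(\rho(s)^2)$ for $|\lambda|\ge2$. Volterra iteration, as in~\cite{dt}, gives uniformly on $\Pi$
\begin{equation}\label{jost}
|m|\lesssim1+\max(-x,0),\qquad |m'|\lesssim\la\lambda\ra,\qquad
|m-1|+\frac{|m'|}{\la\lambda\ra}\lesssim\rho\quad(x\ge0),
\end{equation}
and $|m|\lesssim1$ for $|\lambda|\ge2$. The reflected bounds hold for $e_-$. The function $E$ is continuous on $\Pi$ and analytic in its interior and near $0$. Its zeros with $\re\lambda>0$ are the unstable eigenvalues.

For $\gamma=0$ the solutions are $e^0_\pm=e^{\mp\kappa x}(\kappa\pm\tanh x)/(\kappa+1)$. Differentiating the Wronskians of $e_+$ with $e^{\kappa x}$ and with $e_-^0$ gives
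\begin{equation}\label{evans}
E=2\kappa+\int qm\,dx=\frac{2\kappa(\kappa-1)}{\kappa+1}+\lambda\int\gamma\,e_+e_-^0\,dx .
\end{equation}
In particular, $E(0)=0$ and $E'(0)=\frac14\int\gamma\sech^2x\,dx$.

For large $\lambda\in\Pi$ put $J(x)=\int_x^\infty e^{-2\kappa(s-x)}\gamma m\,ds$, so that $m'=-\lambda J+O(1)$. Integration by parts gives $|J(x)|\lesssim|\lambda|^{-1}+\int_x^\infty|\gamma||J|$, hence $J=O(|\lambda|^{-1})$. Then (\ref{volt}) becomes $m=1+\frac12\int_x^\infty\gamma m+O(|\lambda|^{-1})$. So $m=\exp(\frac12\int_x^\infty\gamma)+O(|\lambda|^{-1})$, and
\begin{equation}\label{high}
E(\lambda)=2\lambda\exp\Big(\frac12\int\gamma\,dx\Big)+O(1).
\end{equation}
For $\gamma=\epsilon g$ this is uniform in $0\le\epsilon\le1$.

\medskip\noindent{\bf Lemma 1.} {\it Assume the hypothesis of Theorem 1(a) and put $a_0=\la\gamma K',K'\ra$. For $\lambda\in\Pi\setminus\{0\}$, the Green's function $G(x,s)=e_+(\max(x,s))\,e_-(\min(x,s))/E$ satisfies
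\[
G=G^\flat+\frac{K'(x)K'(s)}{a_0\lambda(1+\lambda)},\qquad
\la\lambda\ra|G^\flat|+|\partial_xG^\flat|\lesssim\la x\ra^2,
\]
uniformly in $s$ and $\lambda$.}

\medskip\noindent{\it Proof.} By (\ref{jost}), the numerator of $G$ is $O(\la x\ra^2)$ and its $x$-derivative is $O(\la\lambda\ra\la x\ra^2)$, uniformly in $s$. Away from $\lambda=0$, the hypothesis and (\ref{high}) give $|E|\gtrsim\la\lambda\ra$, and the claim follows. The same bounds on the numerator hold in a full disc about $0$. There $G$ has a simple pole with residue $K'(x)K'(s)/a_0$. Hence $G^\flat$ and $\partial_xG^\flat$ are analytic in the disc, and the maximum principle bounds them. \hfill$\square$

\subsection{Weak gain and loss: the origin and the band edge}

We now let $\gamma=\epsilon g$ with $g$ odd, restore $y$, and prove Theorem~2. If $a<0$, then $E'(0)<0$, while $E\to+\infty$ on the positive axis by (\ref{high}). So $E$ has a positive zero, and (i) follows from Theorem~1(b).

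For $\epsilon=0$, the zeros of $E$ in $\Pi$ are $0$ and $\pm i$. By (\ref{evans}) and (\ref{high}), all zeros in $\Pi$ lie near these points when $\epsilon$ is small. Near the origin,
\[
E(\lambda)/\lambda=\lambda/2+\epsilon a/4+O\big((|\lambda|+\epsilon)^2\big).
\]
The only zeros there are $0$ and $-\epsilon a/2+O(\epsilon^2)$, as in~\cite{chapter,dkkss}. If $a>0$, the second is not in $\Pi$.

Near $\lambda=i$, regard $\kappa$ and $\nu=\epsilon\lambda$ as independent variables. Since $q$ decays exponentially, (\ref{volt}) shows that $E$ is analytic in $(\kappa,\nu)$ near $(0,0)$. At $\kappa=0$ we have $e_\pm^0=\pm\tau$. A second solution of the unperturbed equation is $(x-y)\tau-1$, and its Wronskian with $\tau$ is $1$. Variation of constants gives
\[
e_+(x)=\tau(x)+\nu\int_x^\infty\big[(s-x)\tau(x)\tau(s)+\tau(s)-\tau(x)\big]g(s)\tau(s)\,ds+O(\nu^2\la x\ra).
\]
Because $\int g=0$, we have $\int g(\tau^2-\kappa^2)=-a$. So (\ref{evans}) yields
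\[
-(1+\kappa)^2E=2\kappa(1-\kappa^2)-\nu a+\nu^2b+O(|\nu|^2|\kappa|+|\nu|^3).
\]
Substitute $\nu=i\epsilon\sqrt{1-\kappa^2}$. By the implicit function theorem there is exactly one small zero,
\[
\kappa=\tfrac i2\epsilon a+\tfrac12\epsilon^2b+O(\epsilon^3).
\]
If $b<0$, then $\re\kappa<0$, so this zero corresponds to no point of $\Pi$. Conjugation handles $\lambda=-i$, and Theorem~1(a) gives (ii). If $a,b>0$, then $\kappa$ lies in the open first quadrant, and $\lambda=i\sqrt{1-\kappa^2}$ is the eigenvalue (\ref{edge}). Theorem~1(b) gives (iii).

\subsection{Kinks on the lossy side}

We turn to the Corollary. The formula $a=\int_0^\infty g\,[\sech^2(x-y)-\sech^2(x+y)]\,dx$ shows that $a$ has the sign of $y$. As $y\to\infty$, dominated convergence gives
\[
b\to\iint_{x<s}g(x)g(s)(s-x)\,dx\,ds=-\int\Big(\int_{-\infty}^xg\Big)^2dx<0 .
\]
Since $b$ is continuous, it remains to show that $b(0)>0$ for $g=xe^{-x^2/2}$.

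Put $p=g\tanh^2x$ and $\Psi=\coth x-x$. At $y=0$ the integrand in (\ref{ab}) is $p(x)p(s)(\Psi(x)-\Psi(s))$. Both $p$ and $\Psi$ are odd, so
\begin{equation}\label{b0}
b(0)=2\int_0^\infty\!\!\int_0^\infty\Psi(\min(x,s))\,p(x)p(s)\,dx\,ds .
\end{equation}
We compare $p$ with $p_1=xe^{-x^2/2}(1-e^{-x^2})$, using
\begin{equation}\label{tanh}
0.84\,(1-e^{-x^2})\le\tanh^2x\le1-e^{-x^2}.
\end{equation}
The upper bound is $\cosh x\le e^{x^2/2}$. For the lower bound let $z=x^2$. From $\sinh^2x\ge z+z^2/3$ we get $z\coth^2x\le z+3/(3+z)$. If $z\ge3$, then $0.84(z+\frac12)\le z\le z/(1-e^{-z})$. If $z\le3$, then $3/(3+z)\le1-z/6$ and
\[
0.84+0.7z\le1+\frac z2+0.07z^2\le1+\frac z2+\frac{z^2}{12}-\frac{z^4}{720}\le\frac z{1-e^{-z}} .
\]
The last step is the inequality $\coth s\ge1/s+s/3-s^3/45$ for $s>0$, which follows from the partial fraction expansion of $\coth$. This proves (\ref{tanh}).

Let $Z$ be the minimum of two independent variables with density $\frac32p_1$ on $(0,\infty)$. Then $\mathbb P(Z>x)=\frac94e^{-x^2}-\frac32e^{-2x^2}+\frac14e^{-3x^2}$, so
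\[
\mathbb EZ^r=\Gamma(1+r/2)\Big(\tfrac94-\tfrac32\,2^{-r/2}+\tfrac14\,3^{-r/2}\Big),\qquad r>-2 .
\]
Thus $\mathbb EZ^{-1}>0.995$, $\mathbb EZ<1.183$ and $\mathbb EZ^3<2.36$. The same inequality for $\coth$ gives $\mathbb E\Psi(Z)>0.153$. The negative part of $\Psi$ is at most $\max(x-1,0)\le4x^3/27$, so its mean is below $0.35$. By (\ref{b0}) and (\ref{tanh}),
\[
b(0)\ge\tfrac89\big[0.84^2\cdot0.153-(1-0.84^2)\cdot0.35\big]>0 .
\]

\section{The Unstable Case}\label{unst}

We prove Theorem~1(b) by Grenier's method~\cite{grenier}. By (\ref{high}), the supremum $\sigma_*$ of the real parts of the zeros of $E$ is finite. Choose a zero $\lambda_0$ with $\sigma=\re\lambda_0>\sigma_*/2$. Let $\varphi$ be an eigenfunction, taken real if $\lambda_0$ is real. For $j+k\ge2$ we have $\re(j\lambda_0+k\bar\lambda_0)>\sigma_*$, so $P(j\lambda_0+k\bar\lambda_0):H^2\to L^2$ is invertible. Expanding the sine and solving order by order, we find a real function
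\[
U=\sum_{1\le j+k\le M}e^{(j\lambda_0+k\bar\lambda_0)t}\varphi_{jk},\qquad
\varphi_{10}=\overline{\varphi_{01}}=\varphi,\quad\varphi_{jk}\in H^2,
\]
such that $K_y+U$ solves (\ref{sg}) up to $O(e^{(M+1)\sigma t})$ in $L^2$ for $t\le0$.

The flow in $X$ has Lipschitz constant at most $e^{\Lambda t}$ for some $\Lambda$. Choose $M$ with $(M+1)\sigma>\Lambda$. Let $u$ be the solution with the Cauchy data of $K_y+U$ at a time $t_0<0$. Gronwall's inequality bounds its distance from $K_y+U$ in $X$ by $Ce^{(M+1)\sigma t}$ on $[t_0,0]$, with $C$ independent of $t_0$. Hence
\[
u_t=2\re(\lambda_0e^{\lambda_0t}\varphi)+O(e^{2\sigma t})\quad\text{in }L^2 .
\]
At a suitable fixed negative time the first term dominates, so $\|u_t\|_{L^2}$ has a positive lower bound independent of $t_0$. The data tend to $(K_y,0)$ as $t_0\to-\infty$. This proves instability.

\section{The Stable Case}\label{stab}

We assume the hypothesis of Theorem~1(a), with the kink translated to the origin.

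\subsection{Near the kink: modulation and local energy}

While $(u,u_t)$ is close to $(K,0)$, we write
\[
u=K_{y(t)}+v,\qquad\la u_t+\gamma v,K_y'\ra=0 .
\]
Since $a_0\ne0$, the implicit function theorem gives a unique small $y(t)$. Differentiating the constraint yields
\[
\dot y\,\big(\la\gamma K_y',K_y'\ra-\la u_t+\gamma v,K_y''\ra\big)
=\la\sin(K_y+v)-\sin K_y-v\cos K_y,\,K_y'\ra .
\]
Define the local energy and its accumulated value by
\[
\ell(t)^2=\int\rho\,(v^2+v_x^2+v_t^2)\,dx,\qquad N(t)=\delta^2+\int_0^t\ell^2 .
\]
The modulation equation and its time derivative give $|\dot y|+|\ddot y|\lesssim\ell^2$.

We use the equation for $v$ in two forms. The first is suited to large $|x|$. Since $|\sin K_y|+|1-\cos K_y|\lesssim\rho^2$,
\begin{equation}\label{far}
v_{tt}-v_{xx}+\sin v=S,\qquad|S|\lesssim\rho^2(|v|+|v_t|+\ell).
\end{equation}
Multiplying by $v_t$ and integrating, and using the bound on $\dot y$, we obtain
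\begin{equation}\label{energy}
y(t)^2+\|(v,v_t)\|_X^2\lesssim N(t),\qquad N(t+L)\le e^{CL}N(t).
\end{equation}
So the decomposition persists as long as $N$ is small. On an interval where $N\le\eta^2$, the second form is
\begin{equation}\label{near}
v_{tt}+\gamma v_t-v_{xx}+v\cos K=R,\qquad|R|\lesssim\eta(|v|+\rho^2\ell),\qquad
|\la v_t+\gamma v,K'\ra|\lesssim\eta\ell .
\end{equation}

It suffices to prove that, for small $\delta$,
\begin{equation}\label{goal}
N(t)\le C\delta^2\quad\text{for all }t\ge0 .
\end{equation}
Indeed, (\ref{energy}) then gives the uniform bound, and $\dot y\in L^1$ gives the limit $y_\infty$. The quantity $\int\rho\,[\frac12(v_t^2+v_x^2)+1-\cos v]\,dx$ is comparable to $\ell^2$ and has derivative $O(\ell^2)$. As $\ell^2$ is integrable, $\ell\to0$.

In the next two lemmas the implicit constants are independent of $B$, $L$ and $T$.

\medskip\noindent{\bf Lemma 2.} {\it If $B\ge1$ and $B^2N(T)$ is sufficiently small, then}
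\[
\int_0^T\!\!\int e^{-3|x|/B}(v^2+v_x^2+v_t^2)\,dx\,dt\lesssim B^3N(T).
\]

\noindent{\it Proof.} Let $\zeta=e^{-|x|/B}$, $\psi=\int_0^x\zeta^2$ and $f=\zeta v$. The functional $I=\int v_t(\psi v_x+\frac12\psi'v)\,dx$ satisfies $|I|\lesssim BN$. By (\ref{far}) and $|\psi|\le|x|$,
\[
\dot I=-\int f_x^2+\frac{v(t,0)^2}{B}+O\Big(\ell^2+\int\zeta^2v^4\Big).
\]
Integrating $\zeta^{-2}f^4$ by parts on each half-line gives $\int\zeta^2v^4\le2B\int\zeta|v|^3|f_x|$. Hence $\int\zeta^2v^4\le4B^2\|v\|_\infty^2\int f_x^2$, and this term is absorbed. Since $v(t,0)^2\lesssim\ell^2$, we get $\int_0^T\!\int f_x^2\lesssim BN(T)$.

The bound $f(x)^2\lesssim\ell^2+|x|\int f_x^2$ now gives the claim for $v$ and $v_x$. For $v_t$, integrate in time the identity
\[
\frac d{dt}\int\zeta^3vv_t=\int\zeta^3v_t^2+O\Big(\ell^2+\int\zeta^3(v^2+v_x^2)\Big).\qquad\square
\]

\medskip\noindent{\bf Lemma 3.} {\it For every large $L$ there is $\eta_L>0$ such that $N(T+L)\le\eta_L^2$ implies $N(T+L)\lesssim L^3N(T)$.}

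\medskip\noindent{\it Proof.} Let $\theta(t)$ rise smoothly from $0$ to $1$ on $[T,T+1]$. Then $\theta v$ solves the linear equation in (\ref{near}) with zero data and source $\theta R+2\theta'v_t+\theta''v+\gamma\theta'v$. Let $F$ be this source restricted to $[T,T+L]\times[-2L,2L]$, and let $z$ be the corresponding solution. By finite speed of propagation, $z=\theta v$ for $|x|\le L$ and $t\le T+L$.

For large $\re\lambda$, the Laplace transform of $z$ is obtained by applying $G$ to that of $F$. By Lemma~1 it extends analytically to $\re\lambda>0$, and $\la\lambda\ra|G|+|\partial_xG|\lesssim L\la x\ra^2$ for $\re\lambda\ge1/L$. The Paley--Wiener theorem and Minkowski's inequality give
\[
\int_T^\infty e^{-2(t-T)/L}\int\rho\,(z^2+z_x^2+z_t^2)\,dx\,dt
\lesssim L^2\Big(\int\|F(\cdot,s)\|_{L^2_t}\,ds\Big)^2\lesssim L^3\|F\|^2_{L^2_{t,x}} .
\]
By (\ref{energy}) and (\ref{near}), $\|F\|^2_{L^2_{t,x}}\lesssim N(T)+L\eta_L^2N(T+L)$. We bound the regions $|x|>L$ and $t\le T+1$ by (\ref{energy}). Altogether,
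\[
N(T+L)\lesssim L^3N(T)+(L^4\eta_L^2+Le^{-cL})N(T+L).
\]
The last term is absorbed for large $L$ and small $\eta_L$. \hfill$\square$

\subsection{Far from the kink: the radiation condition}

Suppose that (\ref{goal}) fails. Then there are solutions with $0<\delta_n\le1/n$ and times $t_n$ such that $N_n(t_n)=n\delta_n^2$. By (\ref{energy}), $t_n\to\infty$. For a fixed large integer $L$, Lemma~3 applies on $[t_n,t_n+L]$ when $n$ is large. On one of its unit subintervals, $N_n$ therefore grows by a factor of at most $(CL^3)^{1/L}$. Letting $L\to\infty$ slowly, we find times $T_n\to\infty$ with
\begin{equation}\label{seq}
N_n(T_n)\to0,\qquad\frac{\delta_n^2}{N_n(T_n)}\to0,\qquad\frac{N_n(T_n-1)}{N_n(T_n)}\to1 .
\end{equation}
We drop the index $n$ and write $N_*=N(T)$. The symbol $o(1)$ refers to $n\to\infty$ with all other parameters fixed.

Let $\Theta(t)$ rise from $0$ to $1$ on $[0,1]$, equal $1$ on $[1,T-1]$, fall to $0$ on $[T-1,T]$, and vanish elsewhere. Take its first two derivatives uniformly bounded. By (\ref{seq}), the integral of $\ell^2$ over the two end intervals is $o(N_*)$. Hence $V=\Theta v/\sqrt{N_*}$ satisfies
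\begin{equation}\label{one}
\iint\rho\,(V^2+V_x^2+V_t^2)\,dx\,dt\to1 .
\end{equation}
Let $\hat V(x,\omega)$ be the unitary Fourier transform in time. Put $\lambda=i\omega$, and let $\|\cdot\|$ denote the norm of $L^2(d\omega)$. By (\ref{near}),
\begin{equation}\label{ode}
P(i\omega)\hat V=\hat F,\qquad\int\rho\,\|\hat F\|^2dx\to0,\qquad
\|\la(i\omega+\gamma)\hat V,K'\ra\|\to0 .
\end{equation}
This ODE shows that $Y=|\hat V_x|^2+\la\omega\ra^2|\hat V|^2$ obeys $|Y_x|\lesssim Y+|\hat F|^2$, uniformly in $\omega$. With Lemma~2 we conclude, locally uniformly in $x$, that
\begin{equation}\label{trace}
\|\hat V_x(x)\|^2+\|\la\omega\ra\hat V(x)\|^2\lesssim\la x\ra^3+o(1).
\end{equation}

We now look at the point $x=A$, with $A$ large. Write $Q\approx Q'$ if $\lim_{A\to\infty}\limsup_n|Q-Q'|=0$. We exclude a null set of values of $A$, so that all identities below hold on the line $x=A$ for all $n$. Put $f=\hat V(A,\cdot)$ and $h=\hat V_x(A,\cdot)$.

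\medskip\noindent{\bf Proposition.} {\it We have $\|h+\kappa f\|\approx0$. Likewise, $\|(\hat V_x-\kappa\hat V)(-A,\cdot)\|\approx0$.}

\medskip
Thus the waves crossing $x=\pm A$ are asymptotically outgoing. By reflection it is enough to prove the first statement. We compare the spectrum of the energy flux through $x=A$ with the spectrum of the energy found in $x>A$ at the final time.

\medskip\noindent{\it Step 1: the two spectra.} The spectral density of the flux $-V_tV_x$ is $j=\omega\im(\hat V\,\overline{\hat V_x})$. By (\ref{ode}), $|j_x|\le|\gamma|\,\omega^2|\hat V|^2+|\omega\hat V||\hat F|$. Integrating from $0$ to $A$ and using (\ref{one}) and (\ref{trace}), we get
\begin{equation}\label{jbound}
\limsup_n\int|j(A,\omega)|\,d\omega\lesssim1\quad\text{uniformly in }A .
\end{equation}
From now on $j=j(A,\cdot)=\omega\im(f\bar h)$.

Let $\chi(x)$ be a translate of a fixed smooth step, equal to $0$ for $x\le A-1$ and to $1$ for $x\ge A$. Let $v_0(t,k)$ and $v_1(t,k)$ be the unitary Fourier transforms in $x$ of $\chi v$ and $\chi v_t$. Define the positive measure
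\[
d\mu(k)=\frac1{2N_*}\Big[\int_{T-1}^T(-\Theta^2)'\,\big(|v_1|^2+\la k\ra^2|v_0|^2\big)\,dt\Big]dk .
\]
By (\ref{energy}), its mass is bounded uniformly in $A$ and $n$.

\medskip\noindent{\it Step 2: energy and momentum.} Consider a balance law $d_t+\phi_x=r$ such that $\int|d|\,dx\lesssim N(t)$ and $\int_A^\infty|r|\,dx\lesssim\rho(A)\ell^2$. Integrate it against $\Theta^2/N_*$ over $x>A$. The initial interval contributes $O(\delta^2/N_*)$, so
\begin{equation}\label{balance}
\frac1{N_*}\int\Theta^2\phi(t,A)\,dt\approx\frac1{N_*}\int_{T-1}^T(-\Theta^2)'\int_A^\infty d\,dx\,dt .
\end{equation}
Equation (\ref{far}) supplies two such laws:
\begin{align*}
d&=\tfrac12(v_t^2+v_x^2)+1-\cos v,&\phi&=-v_tv_x,&r&=Sv_t,\\
d&=-v_tv_x,&\phi&=\tfrac12(v_t^2+v_x^2)-(1-\cos v),&r&=-Sv_x .
\end{align*}
In (\ref{balance}), quartic terms contribute $o(1)$ because $N_*\to0$. The terms $\Theta'v$ in $V_t$, and the terms supported where $0<\chi<1$, contribute $o(1)$ because $\int\ell^2=o(N_*)$ on the end intervals. Now apply Plancherel's theorem, and for the momentum use $2\la k\ra|v_0||v_1|\le|v_1|^2+\la k\ra^2|v_0|^2$. We obtain
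\begin{align}
\int j\,d\omega&\approx\int d\mu,\label{en}\\
\int\big(|h|^2+(\omega^2-1)|f|^2\big)d\omega&\le2\int\frac{|k|}{\la k\ra}\,d\mu+Q,\qquad Q\approx0.\label{mom}
\end{align}

\noindent{\it Step 3: the B\"acklund laws.} Fix a real $\alpha\ne0$, and put $c_\alpha=\cosh\alpha$ and $s_\alpha=\sinh\alpha$. In this step constants may depend on $\alpha$. At each time, solve the spatial half of the B\"acklund transformation,
\begin{equation}\label{bt}
w_x=v_t+\Sigma_++\Sigma_-,\qquad\Sigma_\pm=e^{\pm\alpha}\sin\frac{w\pm v}2 .
\end{equation}
This has the form $(\partial_x-c_\alpha)w=v_t+s_\alpha v+\text{cubic terms}$. For large $n$, a contraction gives a solution with $\|w\|_{H^1}\lesssim\sqrt{N(t)}$. It is continuous in time with values in $H^1$, and $C^1$ with values in $L^2$.

Let $\Delta=w_t-v_x-\Sigma_++\Sigma_-$ be the defect in the temporal half of the transformation. Differentiating and using (\ref{bt}) and (\ref{far}), we find
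\[
\Delta_x=\tfrac12\Big(e^\alpha\cos\frac{w+v}2+e^{-\alpha}\cos\frac{w-v}2\Big)\Delta+S .
\]
Similarly, $d_t+\phi_x=\Delta(\Sigma_++\Sigma_-)$, where
\[
d=d_++d_-,\qquad\phi=d_--d_+,\qquad d_\pm=2e^{\pm\alpha}\Big(1-\cos\frac{w\pm v}2\Big).
\]
These computations are direct for smooth $v$ and extend by mollification. Since $v$ and $w$ are small, the coefficient of $\Delta$ above and that of $w$ in (\ref{bt}) are at least $1/2$. Integrating both equations from $+\infty$ gives
\begin{equation}\label{wbound}
|v|+|w|\lesssim\rho^{-1/2}\ell,\qquad|\Delta|\lesssim\rho^{3/2}\ell\qquad(x\ge0).
\end{equation}
So (\ref{balance}) applies. Up to quartic terms,
\[
d=\tfrac12c_\alpha(w^2+v^2)+s_\alpha wv,\qquad-\phi=\tfrac12s_\alpha(w^2+v^2)+c_\alpha wv .
\]

We first evaluate the density. Let $\tilde w=(\partial_x-c_\alpha)^{-1}\chi(v_t+s_\alpha v)$, whose Fourier transform is $(v_1+s_\alpha v_0)/(ik-c_\alpha)$. On $x>A$, it differs from $w$ by $O(N_*^{3/2})$ in $L^2$. On $x<A$, the $L^2$ norms of $\tilde w$ and $\chi v$ are $O_A(\ell)$. Plancherel's theorem in $x$ therefore gives
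\[
\int_A^\infty d\,dx=\frac12\int\frac{c_\alpha\big(|v_1|^2+\la k\ra^2|v_0|^2\big)+2s_\alpha k\im(v_1\bar v_0)}{\la k\ra^2+s_\alpha^2}\,dk+O_A(\ell^2)+O(N_*^2).
\]

We next evaluate the flux. At $x=A$ we have $w_t=v_x+s_\alpha w+c_\alpha v+\Delta+\text{cubic terms}$. By (\ref{wbound}), the function $W=\Theta w(\cdot,A)/\sqrt{N_*}$ satisfies
\[
\Big\|\hat W-\frac{h+c_\alpha f}{i\omega-s_\alpha}\Big\|\lesssim\rho(A)^{3/2}+o(1),\qquad
\|\hat W\|+\|f\|\lesssim\rho(A)^{-1/2}.
\]
Plancherel's theorem in $t$ gives
\[
\frac1{N_*}\int\Theta^2\phi(t,A)\,dt\approx\frac12\int\frac{2c_\alpha j-s_\alpha\big(|h|^2+(\omega^2-1)|f|^2\big)}{\omega^2+s_\alpha^2}\,d\omega .
\]
Insert both expressions in (\ref{balance}) and add the identities for $\alpha$ and $-\alpha$. The terms odd in $s_\alpha$ cancel, leaving
\begin{equation}\label{res}
\int\frac{j\,d\omega}{\omega^2+s^2}\approx\int\frac{d\mu}{\la k\ra^2+s^2}\qquad\text{for every }s>0 .
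\end{equation}

\noindent{\it Step 4: propagating frequencies.} The closed linear span of $1$ and the functions $(\omega^2+s^2)^{-1}$, in the uniform norm, contains all powers of $(\omega^2+1)^{-1}$. This follows by differentiating in $s^2$. By the Weierstrass theorem, it contains every even continuous function $\Phi$ with a limit at infinity. The bound (\ref{jbound}) and the mass of $\mu$ are uniform in $A$. Therefore (\ref{en}) and (\ref{res}) imply
\[
\int\Phi(\omega)\,j\,d\omega\approx\int\Phi(\la k\ra)\,d\mu
\]
for every such $\Phi$. Choose the group velocity: $\Phi=\sqrt{1-\omega^{-2}}$ for $|\omega|\ge1$, and $\Phi=0$ otherwise. Then $\Phi(\la k\ra)=|k|/\la k\ra$, and (\ref{mom}) becomes
\[
\int\big(|h|^2+(\omega^2-1)|f|^2-2\Phi j\big)d\omega\le Q,\qquad Q\approx0 .
\]
Put $\beta=h+\kappa f$. For $|\omega|\ge1$ we have $\kappa=i\omega\Phi$, and the integrand equals $|\beta|^2$. For $|\omega|<1$, $\kappa$ is positive and the integrand equals $|\beta|^2-2\kappa\re(\beta\bar f)$. Hence
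\begin{equation}\label{beta}
\|\beta\|^2\le2\int_{|\omega|<1}\kappa|\beta||f|\,d\omega+Q .
\end{equation}

\noindent{\it Step 5: evanescent frequencies.} By (\ref{ode}), the function $\beta(x)=\hat V_x+\kappa\hat V$ solves $\beta'=\kappa\beta+q\hat V-\hat F$. For $B>A$ and $|\omega|<1$, this gives
\[
|\beta(A)|\le e^{-\kappa(B-A)}|\beta(B)|+\int_A^B\big(|q\hat V|+|\hat F|\big)dx .
\]
Fix $\sigma>0$. On the set where $|\omega|<1$ and $\kappa\ge\sigma$, take the $L^2$ norm, use (\ref{trace}), and let first $n\to\infty$ and then $B\to\infty$. The upper limit of the norm of $\beta(A)$ on this set is $O(\rho(A))$. The set where $\kappa<\sigma$ contributes $O(\sigma A^3)$ to (\ref{beta}), again by (\ref{trace}). Letting $\sigma\to0$, we obtain
\[
\limsup_n\int_{|\omega|<1}\kappa|\beta||f|\,d\omega\lesssim A^{3/2}\rho(A).
\]
With (\ref{beta}), this proves the Proposition.

\subsection{Joining the two regions}

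For $\lambda=i\omega\ne0$, let $z=\hat V$ on $[-A,A]$. Extend it continuously by a multiple of $e_+$ on $x>A$ and by a multiple of $e_-$ on $x<-A$. By (\ref{jost}), this is possible for large $A$, and $|z|\lesssim|\hat V(\pm A)|$ on the two half-lines. Then
\[
P(\lambda)z=\mathcal F:=\hat F\,\mathbf 1_{[-A,A]}+\beta_+\delta_A+\beta_-\delta_{-A},\qquad
\beta_+=h+\kappa f-\frac{m'(A)}{m(A)}f,
\]
where $\delta_{\pm A}$ are Dirac masses and $\beta_-$ is given by the reflected formula. The Proposition, (\ref{jost}) and (\ref{trace}) give $\|\beta_\pm\|\approx0$. By (\ref{ode}), the total variation of $\mathcal F$, as a function of $\omega$, thus has $L^2$ norm $\approx0$.

Since $E(\lambda)\ne0$, we have $z=\int G\,d\mathcal F$. Pairing the equation with $K'$ gives $\int K'\,d\mathcal F=\lambda\la(\lambda+\gamma)z,K'\ra$. So, by Lemma~1,
\[
z=\int G^\flat\,d\mathcal F+\frac{\la(\lambda+\gamma)z,K'\ra}{a_0(1+\lambda)}\,K' .
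\]
The functions $z$ and $\hat V$ differ only on $|x|>A$, where $K'$ is exponentially small. Hence (\ref{one}), (\ref{ode}) and (\ref{trace}) give $\|\la(\lambda+\gamma)z,K'\ra\|\approx0$. The bounds of Lemma~1 now yield
\[
\int_{|x|<A}\rho\,\big(\|\hat V_x\|^2+\|\la\omega\ra\hat V\|^2\big)dx\approx0 .
\]
By Lemma~2 with $B=6/c$, the same integral over $|x|>A$ is $O(\rho(A)^{1/2})$, uniformly for large $n$. The integral over the whole line therefore tends to $0$, which contradicts (\ref{one}). This proves (\ref{goal}), and with it Theorem~1(a).

\end{document}
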